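\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\CI}{\mathcal C^{\mathrm I}}
\newcommand{\CII}{\mathcal C^{\mathrm{II}}}
\newcommand{\V}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{The Dimension and Minimum Distance of\\ Two Families of LCD BCH Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li, Ding and Liu computed the dimensions of two families of LCD BCH codes of length
$q^m-1$ when the designed distance is near or below the square root of the length, and made
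three conjectures on their minimum distances. We determine the dimensions for all designed
distances. The formula covers every primitive BCH code, with any offset, and has an analogue
for length $q^m+1$. We then construct minimum weight codewords from Drinfeld modules. They show
that the code with zeros $\alpha^j$, $|j|<\delta$, has minimum distance $2\delta$ for
$\delta=q^\lambda-1$ and, if $q$ is odd, for $\delta=(q^\lambda-1)/2$, whenever $m\ge2\lambda$,
except possibly when $q$ is a prime below $(m-3)^2$ and $m=2\lambda+1\ge7$. One of the three
conjectures is proved in full, a second for every non-prime $q$, and all three are proved
outside boundary cases that we list.
\end{abstract}

\section{Introduction}

A linear code $\C$ over $\gf(q)$ is an \emph{LCD code} if it meets its dual only in the zero
vector. A cyclic code has this property exactly when its set of zeros is closed under inversion
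\cite{YM}. Such cyclic codes go back to Massey \cite{Massey}, and LCD codes are now also used
against side-channel attacks \cite{CG}.

Li, Li, Ding and Liu \cite{LLDL} studied two families of LCD BCH codes of length $n=q^m-1$.
We write them as $\CI_\delta$ and $\CII_\delta$; their runs of consecutive zeros are centred
at $n/2$ and at $0$. The main theorems of \cite{LLDL} give the dimensions for certain $\delta$
up to about $q^{\lceil m/2\rceil+1}$. For $\delta=q^\lambda$ with $\lambda\ge m/2$, upper and
lower bounds are given for $\CII_\delta$. The same paper makes three conjectures.
\begin{itemize}
\item[(C1)] If $q$ is odd, $2\delta=q^\lambda-1$ and $1\le\lambda\le\lceil m/2\rceil$, then
$\CI_\delta$ has minimum distance $2\delta$.
\item[(C2)] If $\delta=q^\lambda-1$ and $1\le\lambda\le\lfloor m/2\rfloor$, then $\CII_\delta$
has minimum distance $2\delta$.
\item[(C3)] If $q=3$ and $m\ge3$ is odd, then $\CII_4$ has minimum distance $8$.
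\end{itemize}

For narrow-sense primitive BCH codes, Mann \cite{Mann} found the dimension when
$\delta=q^\lambda$, and Berlekamp \cite{Ber} gave a recurrence for every $\delta$. For other
offsets $b$, the widest range we know is due to Zheng, Sze and Huang \cite{ZSH}, who extended
\cite{LDL} to $b\ge1$ and $b+\delta\le q^{\lfloor(2m-1)/3\rfloor+1}+1$. Binary and ternary
primitive LCD BCH codes with special designed distances are treated in \cite{HYWSM,HYWS}.
For length $q^m+1$, dimensions are known for small and for very large designed distances; see
\cite{LDL,LLGS,FL}. As for the conjectures, \cite{LLDL} proves $d=2\delta$ for $\CII_\delta$
when $\delta\mid n$, and for some small $\delta$. Many exact minimum distances of BCH codes
have been found recently \cite{CCDL,Zheng,XCCCL}, but we know of no proof of (C1)--(C3).

This paper has two aims. The first is to remove all restrictions on $\delta$ from the
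dimension formulas (Theorems \ref{thm-all}, \ref{thm-two} and \ref{thm-anti}). We count periodic
points of multiplication by $q$, and no coset leaders are needed. The argument adapts the
kneading determinant of Milnor and Thurston \cite{MT}, and may be viewed as a two-sided form of
Berlekamp's enumeration. The second aim is to prove the conjectures as far as we can
(Theorems \ref{thm-dist} and \ref{thm-tern}). Our codewords are supported on two subspaces.
That shape was proposed for $q=2$ in \cite{LLDL}, where the existence of suitable subspaces
is a hypothesis. We produce the subspaces by Drinfeld's analogue of Honda--Tate theory
\cite{Dr,Yu}. The cases that remain open are listed in Section \ref{sec-end}.

\section{BCH codes and the two LCD families}

Let $\gcd(n,q)=1$ and let $\alpha$ be a primitive $n$-th root of unity. The BCH code
$\C_{(q,n,\delta,b)}$ consists of all $(c_i)\in\gf(q)^n$ with $\sum_ic_i\alpha^{ij}=0$ for
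$b\le j\le b+\delta-2$. Its minimum distance is at least $\delta$. Its dimension is the number
of residues modulo $n$ whose $q$-cyclotomic coset avoids $b,\dots,b+\delta-2$. With
$A=b+\delta-1$ and $B=b+n-1$, this number is
\[
k(A,B)=\bigl|\{w\in\Z\cap[A,B]:\ q^jw\in[A,B]+n\Z\text{ for all }j\ge0\}\bigr|.
\]
It is unchanged if $A$ and $B$ are both shifted by $n$.

Unless stated otherwise, $n=q^m-1$. Put $\bar n=\lceil n/2\rceil$. The two families are
\[
\CI_\delta=\begin{cases}\C_{(q,n,2\delta,\bar n-\delta+1)}&\text{if $q$ is odd},\\
\C_{(q,n,2\delta-1,\bar n-\delta+1)}&\text{if $q$ is even},\end{cases}
\qquad \CII_\delta=\C_{(q,n,2\delta,n-\delta+1)},
\]
where $1\le\delta\le\bar n$ for the first and $1\le\delta\le n/2$ for the second. Their
dimensions are $k(\delta-\bar n,\bar n-\delta)$ and $k(\delta,n-\delta)$. For odd $q$, the map
$(c_i)\mapsto((-1)^ic_i)$ carries one code onto the other.

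For a polynomial $D(z)=1-\sum_{i\ge1}d_iz^i=\prod_i(1-\omega_iz)$, let
$S_j(D)=\sum_i\omega_i^j$. These power sums are given by
\begin{equation}\label{eq-newton}
S_j=d_1S_{j-1}+\dots+d_{j-1}S_1+jd_j,\qquad\text{or}\qquad
\sum_{j\ge1}S_j\frac{z^j}{j}=\sum_{\ell\ge1}\frac{(1-D(z))^\ell}{\ell}.
\end{equation}
We write $\nu(s)=S_m(1-z^s)$. Thus $\nu(s)=s$ if $s\mid m$, and $\nu(s)=0$ otherwise.

\section{The dimension of the primitive BCH code $\C_{(q,n,\delta,b)}$}

Until Theorem \ref{thm-all}, $n$ is any length coprime to $q$. Fix integers $A\le B<A+n$.
Starting from $A_0=A$ and $B_0=B$, define integers $u_j,A_j,v_j,B_j$ by division with remainder:
\begin{equation}\label{eq-div}
qA_{j-1}=u_jn+A_j,\quad B-n<A_j\le B;\qquad
qB_{j-1}=v_jn+B_j,\quad A\le B_j<A+n.
\end{equation}
Let $s$ be the least $j\ge1$ with $A_j\le A$, and $t$ the least $j\ge1$ with $B_j\ge B$.
Both are at most the order of $q$ modulo $n$. Put
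\begin{equation}\label{eq-D}
D(z)=(1-z^s)(1-z^t)+(1-z^t)\sum_{j=1}^su_jz^j-(1-z^s)\sum_{j=1}^tv_jz^j.
\end{equation}

Choose $\epsilon>0$ with $q^s\epsilon<1/2$ and $q^t\epsilon<1/2$. Set $x_j=A_j-q^j\epsilon$ for
$0\le j\le s$, and $y_j=B_j+q^j\epsilon$ for $0\le j\le t$. Then
$qx_{j-1}=u_jn+x_j$ and $qy_{j-1}=v_jn+y_j$. The set
\[
\Pi=\{x_0,\dots,x_{s-1},y_0,\dots,y_{t-1}\}
\]
consists of $s+t$ distinct non-integers in $\Omega=[x_0,y_0]$, while
\begin{equation}\label{eq-gap}
y_0-n<x_s<x_0,\qquad y_0<y_t<x_0+n.
\end{equation}
The points of $\Pi$ cut $\Omega$ into closed intervals, which we call \emph{cells}. If $J$ is a
cell, each endpoint of $qJ$ lies in $\Pi+n\Z$ or outside $\Omega+n\Z$. Hence a translate $J'+dn$
of a cell, with $d\in\Z$, either lies in $qJ$ or has its interior disjoint from $qJ$. Let $W$
be the matrix with entries
\[
W(J,J')=|\{d\in\Z:J'+dn\subseteq qJ\}|.
\]

Let $\V$ be the rational vector space with basis $\pt\gamma$, $\gamma\in\Pi$. We also write
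$\pt{x_s}=\pt{x_0}$ and $\pt{y_t}=\pt{y_0}$. Identify the cell $[\gamma,\gamma']$ with
$\pt{\gamma'}-\pt\gamma$. The cells then form a basis of the hyperplane $\V_0$ of vectors with
coefficient sum zero, and they add up to $\Delta=\pt{y_0}-\pt{x_0}$. Define a linear map $\Phi$ by
\[
\Phi\pt{x_{j-1}}=\pt{x_j}+u_j\Delta\quad(1\le j\le s),\qquad
\Phi\pt{y_{j-1}}=\pt{y_j}+v_j\Delta\quad(1\le j\le t).
\]

\begin{lemma}\label{lem-phi}
We have $\Phi J=\sum_{J'}W(J,J')J'$ for every cell $J$, and $\det(1-z\Phi)=D(z)$.
\end{lemma}
\begin{proof}
Let $\xi=dn+\gamma$ with $d\in\Z$ and $\gamma\in\Pi\cup\{x_s,y_t\}$. Add up the cells $J'$, once
for each translate of $J'$ lying between $x_0$ and $\xi$, with a minus sign if $\xi<x_0$.
By \eqref{eq-gap}, the result is $d\Delta+\pt\gamma-\pt{x_0}$. Subtracting the results for the
two endpoints of $qJ$ gives the first claim.

Next, $\Phi v=\Phi_0v+\varphi(v)\Delta$. Here $\Phi_0$ permutes the basis in cycles of lengths
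$s$ and $t$, and $\varphi$ is the linear form with $\varphi\pt{x_{j-1}}=u_j$ and
$\varphi\pt{y_{j-1}}=v_j$. The determinant formula for a rank one perturbation gives
\begin{align*}
\det(1-z\Phi)&=\det(1-z\Phi_0)\Bigl(1-z\varphi\bigl((1-z\Phi_0)^{-1}\Delta\bigr)\Bigr)\\
&=(1-z^s)(1-z^t)\Bigl(1+\frac{\sum_{j=1}^su_jz^j}{1-z^s}-\frac{\sum_{j=1}^tv_jz^j}{1-z^t}\Bigr)
=D(z).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm-all}
If $n=q^m-1$, then $k(A,B)=S_m(D)-1$. In particular, for every $b$ and every $2\le\delta\le n$,
the code $\C_{(q,n,\delta,b)}$ has dimension $S_m(D)-1$, where $D$ is formed from
$A=b+\delta-1$ and $B=b+n-1$.
\end{theorem}
\begin{proof}
The trace of $W^m$ counts the sequences $(J_0,d_1,J_1,\dots,d_m,J_m)$ with
$J_i+d_in\subseteq qJ_{i-1}$ and $J_m=J_0$. Given such a sequence, the maps
$\xi\mapsto(\xi+d_in)/q$ from $J_i$ to $J_{i-1}$ compose to a contraction of $J_0$ into itself.
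Its unique fixed point $w$ satisfies $(q^m-1)w\in n\Z$. So $w$ is an integer, and every $q^jw$
lies in $\Omega+n\Z$. Thus $w$ is counted by $k(A,B)$.

Conversely, let $w$ be counted by $k(A,B)$. As $\Pi$ contains no integer, each $q^iw$ is
congruent to an interior point of a unique cell $J_i$. This determines exactly one sequence
with fixed point $w$. Therefore $k(A,B)=\tr W^m$.

Since $\Phi$ is the identity on the line $\V/\V_0$, Lemma \ref{lem-phi} gives
$\tr W^m=\tr\Phi^m-1=S_m(D)-1$.
\end{proof}

By \eqref{eq-div} and \eqref{eq-newton}, the formula takes $O(m^2)$ arithmetic operations to
evaluate.

\begin{example}
For $\C_{(2,15,5,1)}$ we have $(A,B)=(5,15)$, $(u_1,u_2)=(0,1)$ and $v_1=1$, with $s=2$ and $t=1$.
Hence $D=(1-z)(1-z-z^2)$, and the dimension is $S_4(D)-1=7$.
\end{example}

\section{The dimension of the LCD BCH codes}

\subsection{The codes $\CI_\delta$ and $\CII_\delta$ for arbitrary $\delta$}

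Suppose that $A+B=\eta n$ with $\eta\in\Z$. Then \eqref{eq-div} gives $B_j=\eta n-A_j$ and
$v_j=(q-1)\eta-u_j$, so $t=s$. Consequently
\begin{equation}\label{eq-P}
D(z)=(1-z^s)P(z),\qquad P(z)=1-z^s-\sum_{j=1}^s\bigl((q-1)\eta-2u_j\bigr)z^j.
\end{equation}
Theorem \ref{thm-all} now yields the dimension of every code in both families.

\begin{theorem}\label{thm-two}
Let $n=q^m-1$. Take $(A,\eta)=(\delta-\bar n,0)$ for $\CI_\delta$ and $(A,\eta)=(\delta,1)$ for
$\CII_\delta$, and let $B=\eta n-A$. Then the code has dimension
\[
k=S_m(P)+\nu(s)-1 .
\]
\end{theorem}

\begin{example}
\begin{enumerate}
\item For $\CI_9$ with $(q,m)=(2,7)$, we get $(A_0,\dots,A_3)=(-55,17,34,-59)$ and
$P=1-2z+z^3$. Hence $k=29$, in agreement with \cite{LLDL}.
\item For $\CII_{150}$ with $(q,m)=(2,10)$, we get $s=9$ and
$(u_1,\dots,u_9)=(0,0,1,0,0,1,0,1,1)$. Then $S_{10}(P)=83$, and the code has parameters
$[1023,82,d\ge300]$.
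\end{enumerate}
\end{example}

\subsection{The code $\CII_\delta$ when $\delta=uq^\lambda$ or $uq^\lambda+1$}

The next formula contains the case $\lambda=\lceil m/2\rceil$, which \cite{LLDL} treats for odd
$q$. For $u=1$ it replaces the two bounds of \cite{LLDL} by an equality.

\begin{corollary}
Let $1\le u\le q-1$, $1\le\lambda\le m-1$ and $\rho=m-\lambda$. If
$\delta\in\{uq^\lambda,uq^\lambda+1\}$ and $\delta\le n/2$, then $\CII_\delta$ has dimension
\[
\nu(\rho)-2+m\sum_{\substack{h,i,j\ge0\\ h+\rho i+(\rho+1)j=m}}
\frac{(h+i+j-1)!}{h!\,i!\,j!}\,q^h(1-2u)^i(2u-q)^j .
\]
\end{corollary}
\begin{proof}
Both values of $\delta$ give the same code, because $\pm uq^\lambda$ lies in the coset of
$\pm u$. Take $A=uq^\lambda$. For $0<j<\rho$ we have $A<uq^{\lambda+j}\le n-A$, so
$A_j=uq^{\lambda+j}$ and $u_j=0$. Also $A_\rho=u_\rho=u$. Hence $s=\rho$ and
\[
(1-z)P(z)=1-qz+(2u-1)z^\rho+(q-2u)z^{\rho+1}.
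\]
Apply the second identity in \eqref{eq-newton} to this polynomial, whose $m$-th power sum is
$S_m(P)+1$.
\end{proof}

\subsection{LCD BCH codes of length $q^m+1$}

\begin{theorem}\label{thm-anti}
Let $n=q^m+1$ and $1\le\delta\le n/2$. Form $s$ and $P$ from $A=\delta$, $B=n-\delta$ and
$\eta=1$. Then $\C_{(q,n,2\delta,n-\delta+1)}$ has dimension $k=S_m(P)-\nu(s)+1$.
For $\delta\ge2$, the code $\C_{(q,n,\delta,1)}$ has dimension $k+1$.
\end{theorem}
\begin{proof}
The reflection $\xi\mapsto n-\xi$ permutes the cells. Repeat the proof of Theorem \ref{thm-all}
with $J_m=n-J_0$ in place of $J_m=J_0$, and compose the contraction with the reflection.
The fixed point now satisfies $(q^m+1)w\in n\Z$, so it is again an integer. We obtain
\[
k=\sum_JW^m(J,n-J)=\tr(\iota\Phi^m|\V_0),\qquad\text{where }\iota\pt\gamma=-\pt{n-\gamma}.
\]
The span $\V_1$ of the vectors $\pt{y_j}-\pt{x_j}$ contains $\Delta$ and is invariant under
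$\Phi$ and $\iota$. On $\V/\V_1$, the map $\Phi$ is an $s$-cycle and $\iota=-1$. On $\V_1$, we
have $\iota=1$ and, by \eqref{eq-P}, $\det(1-z\Phi)=P(z)$. So $\iota\Phi^m$ has trace
$S_m(P)-\nu(s)$ on $\V$. Its trace on $\V/\V_0$ is $-1$, which proves the first claim.
Since $q^m\equiv-1\pmod n$, the two codes differ only by the zero $\alpha^0$.
\end{proof}

\section{The minimum distance of the LCD BCH codes}

In this section $F=\gf(r)$, $K=\gf(r^M)$, $\lambda\ge1$, and $N=T(T-1)\in F[T]$.

\subsection{Codewords from twin subspaces}

Let $G_1(x)=\sum_{i=0}^\lambda g_ix^{r^i}\in K[x]$ with $g_0\ne0$, and let
$G_2(x)=G_1(x)-cx^{r^\lambda}$ with $c\in K^*$. Suppose that each $G_i$ has $r^\lambda$ distinct
roots in $K$. We then call the root spaces $H_1,H_2$ \emph{twin subspaces} of dimension $\lambda$.
They satisfy $H_1\cap H_2=\{0\}$, so they can exist only if $M\ge2\lambda$.

\begin{lemma}\label{lem-word}
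Suppose that $K=\gf(q^m)$ contains twin subspaces of dimension $\lambda$ over $F$. Let
$e\mid r-1$ and $\delta=(r^\lambda-1)/e$. Then $\CII_\delta$ has minimum distance $2\delta$.
\end{lemma}
\begin{proof}
Write $H_i^*=H_i\setminus\{0\}$ and $\Sigma_j=\sum_{v\in H_1^*}v^j-\sum_{v\in H_2^*}v^j$.
As $G_1'=G_2'=g_0$,
\[
\sum_{v\in H_1^*}\frac1{x-v}-\sum_{v\in H_2^*}\frac1{x-v}
=\frac{g_0}{G_1}-\frac{g_0}{G_2}=\frac{-g_0c\,x^{r^\lambda}}{G_1G_2}.
\]
The right side vanishes to order $r^\lambda$ at infinity and to order $r^\lambda-2$ at $0$.
The left side expands at these points as $\sum_{j\ge0}\Sigma_jx^{-j-1}$ and
$-\sum_{j\ge1}\Sigma_{-j}x^{j-1}$. Hence $\Sigma_j=0$ for $|j|<r^\lambda-1$.

All $e$-th roots of unity lie in $F$. So the sets $X_i=\{v^e:v\in H_i^*\}$ are disjoint and have
$\delta$ elements each. Index the coordinates by $K^*$, and take the word that equals $1$ on
$X_1$, $-1$ on $X_2$ and $0$ elsewhere. Its $j$-th syndrome is $\Sigma_{ej}/e$, which vanishes
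for $|j|<\delta$. It is therefore a codeword of weight $2\delta$, and the BCH bound finishes
the proof.
\end{proof}

\subsection{Twin subspaces from irreducible polynomials}

Let $K\{\tau\}$ be the skew polynomial ring with $\tau a=a^r\tau$. We view its elements as
linearized polynomials under composition, with $\tau(x)=x^r$. The following lemma is a special
case of Drinfeld's existence theorem \cite{Dr,Yu}. We recall the argument. It uses two facts
about a central simple algebra of degree $M$ over a global field
\cite[(32.15), (28.10)]{Reiner}. First, a finite extension splits the algebra if all its local
degrees are divisible by $M$ above each place where the algebra is not split. Second, a
splitting field of degree $M$ embeds in the algebra.

\begin{lemma}\label{lem-embed}
Let $E$ be a function field over $F$. Let $\pi\in E$ have a single zero and a single pole $w$,
and suppose that $[E:F(\pi)]=M$. Let $\mathcal O$ be the ring of functions regular outside $w$.
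Then there is an $F$-algebra embedding $\mathcal O\to K\{\tau\}$ with $\pi\mapsto\tau^M$.
The image of a nonzero $h\in\mathcal O$ has degree $Mw(h)/w(\pi)$ in $\tau$.
\end{lemma}
\begin{proof}
Put $\mathcal R=K\{\tau\}$ and identify its centre $F[\tau^M]$ with $F[\pi]$. Then
$\mathcal D=\mathcal R\otimes_{F[\pi]}F(\pi)$ is a division algebra, namely the cyclic algebra
of degree $M$ attached to $K(\pi)/F(\pi)$ and $\pi$. That extension is unramified, so
$\mathcal D$ is split at all places except $\pi=0$ and $\pi=\infty$. The field $E$ has one place
above each of these, of local degree $M$. Hence $E$ embeds in $\mathcal D$ over $F(\pi)$.

The ring $\mathcal O$ is finite over $F[\pi]$. So $\mathcal R\mathcal O$ is a finitely generated
left $\mathcal R$-submodule of $\mathcal D$. Left ideals of $\mathcal R$ are principal, and
clearing a central denominator gives $\mathcal R\mathcal O=\mathcal R\mu$ with
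$\mu\in\mathcal D^*$. Then $\mu\mathcal O\subseteq\mathcal R\mu$, that is,
$\mu\mathcal O\mu^{-1}\subseteq\mathcal R$. This is the embedding. Finally, $-\deg_\tau$ induces
a valuation of $E$ with value $-M$ at $\pi$, which must be proportional to $w$.
\end{proof}

Now let $\sigma=M-2\lambda\ge1$, and put
\[
g=\gcd(\sigma,\lambda),\qquad\sigma=g\sigma',\qquad\lambda=g\lambda',\qquad
\kappa=\lfloor\lambda/\sigma\rfloor.
\]
Let $R(Z)=Z^g+\rho_1Z^{g-1}+\dots+\rho_g$ be irreducible over $F$, with $\rho_g\ne0$. The
polynomial
\[
f_0=1+\sum_{j=1}^g\rho_jT^{j\sigma'}N^{j\lambda'}
\]
has degree $M$ and leading coefficient $\rho_g$.

\begin{proposition}\label{prop-crit}
Suppose that there is an irreducible $f\in F[T]$ such that $\deg(f-f_0)<M$ and
\begin{equation}\label{eq-cong}
f-f_0\equiv c_1N+\dots+c_\kappa N^\kappa\pmod{N^{\kappa+1}}
\end{equation}
for some $c_i\in F$. Then $K$ contains twin subspaces of dimension $\lambda$.
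\end{proposition}
\begin{proof}
\emph{Step 1: a function field.} Expand $f-f_0$ in the basis $N^i,TN^i$ $(i\ge0)$ of $F[T]$.
By \eqref{eq-cong}, there is no term with $i=0$, and $TN^i$ occurs only if $i>\lambda/\sigma$.
Collect all terms with $i\ge\lambda$ into one multiple of $N^\lambda$. This gives
$f-f_0=\sum_{i=1}^\lambda b_iN^i$ with $\deg b_i<i\sigma/\lambda$. Put
$a_i=b_i+\rho_jT^{j\sigma'}$ if $i=j\lambda'$, and $a_i=b_i$ if $\lambda'\nmid i$. Then
\[
f=1+\sum_{i=1}^\lambda a_iN^i,\qquad\deg a_i\le i\sigma/\lambda,\qquad\deg a_\lambda=\sigma.
\]
Let $\theta$ be a root of $Q(Y)=Y^\lambda+a_1Y^{\lambda-1}+\dots+a_\lambda$, and let
$E=F(T,\theta)$.

Let $w$ be a place of $E$ above $T=\infty$. The Newton polygon of $Q$ is a single segment, so
$w(\theta)/w(T)=\sigma'/\lambda'$. Thus the ramification index of $w$ is at least $\lambda'$.
Dividing $Q(\theta)=0$ by $T^\sigma$ shows that the residue of $\theta^{\lambda'}/T^{\sigma'}$
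is a root of $R$. Thus the residue degree is at least $g$. It follows that $[E:F(T)]=\lambda$
and that $w$ is the only place above $T=\infty$.

\emph{Step 2: the Frobenius element.} Put $\pi=1-N\theta$. Both $\theta$ and $\pi$ are integral
over $F[T]$, and $w(\pi)/w(T)=2+\sigma/\lambda=M/\lambda$. So $w$ is the only pole of $\pi$.
The norm of $\pi$ to $F(T)$ is $N^\lambda Q(1/N)=f$, which is irreducible of degree $M$.
Hence the zero divisor of $\pi$ is a single place of degree $M$ over $F$, and $[E:F(\pi)]=M$.

By Lemma \ref{lem-embed}, $T$ and $\theta$ map to commuting elements $L,\Theta\in K\{\tau\}$ with
\[
\deg_\tau L=\lambda,\qquad 1-\tau^M=\Theta L(L-1)=\Theta(L-1)L.
\]
Therefore the polynomials $L(x)$ and $L(x)-x$, both of degree $r^\lambda$, divide $x^{r^M}-x$.
As $F$-linear maps on $K$, both have kernels of dimension $\lambda$.

\emph{Step 3: the adjoint.} Write $L=\sum_{i=0}^\lambda\ell_i\tau^i$. Its adjoint for the trace
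form of $K/F$ is $L^*(x)=\sum_i(\ell_ix)^{r^{-i}}$. The kernels of $L^*$ and $L^*-1$ also have
dimension $\lambda$. They are the root spaces of
\[
G_1(x)=\sum_{i=0}^\lambda(\ell_ix)^{r^{\lambda-i}}\qquad\text{and}\qquad G_1(x)-x^{r^\lambda}.
\]
The coefficient of $x$ in $G_1$ is $\ell_\lambda\ne0$, so these are twin subspaces.
\end{proof}

\begin{corollary}\label{cor-odd}
Let $M=2\lambda+1$. If $TN^\lambda+h(N)$ is irreducible for some polynomial $h$ over $F$ of
degree at most $\lambda$, then $K$ contains twin subspaces of dimension $\lambda$.
\end{corollary}
\begin{proof}
Irreducibility forces $h(0)\ne0$. Divide by $h(0)$ and take $R(Z)=Z+1/h(0)$ in
Proposition \ref{prop-crit}.
\end{proof}

\subsection{The existence of twin subspaces}

We need the usual consequence of Weil's theorem \cite[Chapters 4 and 9]{Rosen}. For a
nontrivial Dirichlet character $\chi$ modulo $N^k$, the $L$-function is a polynomial of degree
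at most $2k-1$, and its inverse roots have absolute value $1$ or $\sqrt r$. One inverse root
equals $1$ if $\chi$ is trivial on $F^*$.

Let $\Gamma$ be a subgroup of index $I$ in $(F[T]/N^k)^*$. Let $\psi$ be the sum of the von
Mangoldt function over the monic polynomials of degree $M$ in a fixed coset of $\Gamma$.
Orthogonality of characters gives $I\psi\ge r^M-2-(I-1)\beta$, where
\[
\beta=(2k-1)r^{M/2}\ \text{ in general},\qquad
\beta=(2k-2)r^{M/2}+1\ \text{ if }F^*\subseteq\Gamma.
\]
Below we always have $\beta>2$, so $\psi>r^M/I-\beta$. Proper prime powers contribute at most
$\sum_{d\mid M,\,d<M}r^d$ to $\psi$. The coset therefore contains a monic irreducible polynomial
of degree $M$ whenever
\begin{equation}\label{eq-weil}
\frac{r^M}{I}-\beta\ \ge\sum_{d\mid M,\ d<M}r^d .
\end{equation}

\begin{proposition}\label{prop-twin}
Let $M\ge2\lambda$. Then $K$ contains twin subspaces of dimension $\lambda$, except possibly
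when $M=2\lambda+1\ge7$ and $r<(M-3)^2$.
\end{proposition}
\begin{proof}
\emph{Case 1: $\lambda\mid M$.} Choose $\xi\in K\setminus\gf(r^\lambda)$. Take
$G_1=x-x^{r^\lambda}$ and $G_2=x-\xi^{1-r^\lambda}x^{r^\lambda}$, with root spaces
$\gf(r^\lambda)$ and $\xi\,\gf(r^\lambda)$. This covers $\lambda=1$ and $\sigma=0$.

\emph{Case 2: $\lambda\nmid M$ and $\sigma\ge2$.} Fix any admissible $R$. Take $k=\kappa+1$ and
\[
\Gamma=\{1+c_1N+\dots+c_\kappa N^\kappa:c_i\in F\},\qquad\text{so that }I=(r-1)^2r^\kappa.
\]
Since $\lambda'\ge\lambda/\sigma\ge\kappa$, we have $f_0\equiv1\pmod{N^\kappa}$. Also $f_0$ is
prime to $N$. So \eqref{eq-cong} holds for every $f$ in the coset $f_0\Gamma$. It suffices to find
a monic irreducible polynomial of degree $M$ in $\rho_g^{-1}f_0\Gamma$ and multiply it by
$\rho_g$. The right side of \eqref{eq-weil} is less than $\frac r{r-1}r^{M/2}$, so we need only
\begin{equation}\label{eq-need}
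r^{M/2-\kappa}\ge(2\kappa+1)(r-1)^2+r(r-1).
\end{equation}

We claim that $M/2-\kappa=\lambda+\sigma/2-\kappa\ge\max(3,\kappa+1)$. The bound $\kappa+1$
follows from $\lambda\ge2\kappa$, and it settles $\kappa\ge2$. If $\kappa=0$, use $\lambda\ge2$.
If $\kappa=1$, then $\lambda\ge\sigma$, and $\lambda\ne\sigma$ because $\lambda\nmid M$; so
$\lambda\ge3$. This proves the claim.

For $\kappa\le2$, inequality \eqref{eq-need} now follows from
\[
r^3-5(r-1)^2-r(r-1)=(r-1)(r-2)(r-3)+1>0.
\]
For larger $\kappa$ it follows by induction. Raising $\kappa$ by one at least doubles
$r^{\kappa+1}$ and less than doubles the right side of \eqref{eq-need}.

\emph{Case 3: $\sigma=1$, $\lambda\ge2$ and $r\ge(2\lambda-2)^2$.} Take $k=\lambda$, and let
$\Gamma$ consist of the units that are polynomials in $N$. Then $F^*\subseteq\Gamma$,
$I=(r-1)r^{\lambda-1}$ and $\beta\le r^{\lambda+1}+1$. Hence
\[
\frac{r^M}I-\beta\ge\frac{r^{\lambda+1}}{r-1}-1>r^\lambda-1>r+\dots+r^{\lambda-1}.
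\]
Every proper divisor of $M$ is less than $\lambda$, so \eqref{eq-weil} holds. A monic polynomial
of degree $2\lambda+1$ in $\Gamma$ has the form $TN^\lambda+h(N)$ with $\deg h\le\lambda$, and
Corollary \ref{cor-odd} applies.

\emph{Case 4: $M=5$, $\lambda=2$ and $r\in\{2,3\}$.} Apply Corollary \ref{cor-odd} to the
irreducible polynomials $TN^2+1=T^5+T^3+1$ over $\gf(2)$ and
$(T+1)N^2-1=T^5+2T^4+2T^3+T^2+2$ over $\gf(3)$.
\end{proof}

\subsection{The minimum distances of $\CI_\delta$ and $\CII_\delta$}

Call $(q,m,\lambda)$ \emph{exceptional} if $q$ is prime, $m=2\lambda+1\ge7$ and $q<(m-3)^2$.

\begin{theorem}\label{thm-dist}
Let $q$ be a power of the prime $p$, let $m\ge2\lambda$, and suppose that $(q,m,\lambda)$ is not
exceptional. Let $\delta=(q^\lambda-1)/e$, where $e\mid p-1$; if $m\ne2\lambda+1$, any
$e\mid q-1$ is allowed. Then $\CII_\delta$ has minimum distance $2\delta$, and so does
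$\CI_\delta$ when $q$ is odd. In particular, (C1) and (C2) hold for all such $(q,m,\lambda)$.
\end{theorem}
\begin{proof}
Write $q=p^a$. Apply Proposition \ref{prop-twin} with $r=p$, $M=am$ and dimension $a\lambda$.
The difference $am-2a\lambda$ equals $1$ only if $a=1$ and $m=2\lambda+1$. So twin subspaces exist,
and Lemma \ref{lem-word} gives the result for $e\mid p-1$. If $m\ne2\lambda+1$, we may instead
take $r=q$ and $M=m$, which covers $e\mid q-1$. For odd $q$ the two codes are monomially
equivalent. Finally, (C2) is the case $e=1$ and (C1) is the case $e=2$.
\end{proof}

\begin{example}
For $(q,m)=(2,10)$, the code $\CII_{15}$ has parameters $[1023,882,30]$. For $(q,m)=(3,8)$, the
codes $\CII_{13}$ and $\CII_{26}$ have parameters $[6560,6431,26]$ and $[6560,6287,52]$.
In none of these does $\delta$ divide $n$.
\end{example}

\begin{theorem}\label{thm-tern}
For $q=3$ and every $m\ge3$, the code $\CII_4$ has minimum distance $8$. Thus (C3) is true.
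\end{theorem}
\begin{proof}
For $m\ge4$, take $\lambda=e=2$ in Theorem \ref{thm-dist}. The case $m=3$ appears as an example
in \cite{LLDL}, and here is an explicit codeword. Put $-1$ in the coordinate $-1$. Put $1$ in
the coordinate $1$ and at the six roots of the mutually reciprocal irreducible cubics
$x^3+2x+1$ and $x^3+2x^2+1$. The first and second power sums of the roots are $(0,2)$ for the
first cubic and $(1,1)$ for the second. So the syndromes of orders $0,1,2$ are $6$, $3$ and $3$,
all zero in $\gf(3)$. The third is the cube of the first. The syndromes of negative order vanish
because the word is invariant under inversion. The word has weight $8$.
\end{proof}

\section{Concluding remarks}\label{sec-end}

The results of this paper are as follows.
\begin{enumerate}
\item The dimension of every primitive BCH code, and so of $\CI_\delta$ and $\CII_\delta$, for
all $q$, $m$ and $\delta$.
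\item The dimension of the LCD codes $\C_{(q,q^m+1,\delta,1)}$ and of their even-like subcodes.
\item Conjecture (C3) in full.
\item Conjecture (C2) for all non-exceptional triples. This includes the whole conjecture when
$q$ is not prime, and also when $m$ is even.
\item Conjecture (C1) for all non-exceptional triples with $m\ge2\lambda$. This includes the
whole conjecture when $m$ is even.
\end{enumerate}

Two boundary cases are not settled. The first consists of the exceptional triples. By
Corollary \ref{cor-odd} and Lemma \ref{lem-word}, each of them would follow from a single
irreducible polynomial $TN^\lambda+h(N)$ over $\gf(q)$. For instance, the binary polynomials
$(T+1)N^3+1=T^7+T^3+1$ and $TN^4+1=T^9+T^5+1$ settle $(2,7,3)$ and $(2,9,4)$. In general, about
half of the coefficients of such a polynomial are prescribed, and Weil's bound falls short by a
factor of order $\lambda/\sqrt q$.

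The second is (C1) with $m=2\lambda-1$, apart from $(q,m)=(3,3)$. Twin subspaces of dimension
$\lambda$ do not exist there, and we do not know whether the conjecture holds.

\end{document}
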